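\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Hilb}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\op}{\operatorname}

\begin{document}

\title{Hofer's geometry inside the unitary group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quantum evolution which keeps every coherent state close to some Gaussian state is shadowed by a Hamiltonian flow whose Hofer length is at most the quantum energy, up to an arbitrarily small error. We prove this for arbitrary bounded quantum Hamiltonians, and on $\R^{2n}$ without any semiclassical limit. Thus displacement energy and Gromov's non-squeezing theorem constrain quantum dynamics directly, and Hofer's norm is a limit of quantum energies. The Mandelstam--Tamm constant is the sharp threshold for how often Gaussianity has to be tested.
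\end{abstract}

\tableofcontents

\section{Introduction and main results}

Charles and Polterovich \cite{CP} showed that the cost of dislocating a quantized classical state by a Berezin--Toeplitz Hamiltonian is bounded below by a displacement energy. This bound is of order $1$, while the universal quantum speed limit is of order $\hbar$. As is usual in the search for quantum footprints of symplectic rigidity \cite{Po16}, a classical Hamiltonian with bounded derivatives is given in advance, and then $\hbar$ tends to zero. This leaves open whether symplectic rigidity constrains quantum dynamics as such. Is there a property of a unitary evolution, stated without reference to any classical flow, which forces it to obey Hofer's bound? We show that approximate Gaussianity is such a property.

\subsection{The setting}

We consider two kinds of phase spaces $(M^{2n},\omega)$. In the \emph{flat case}, $M=\R^{2n}$, the number $\hbar>0$ is arbitrary, and $\Hilb_\hbar\simeq L^2(\R^n)$ is the Bargmann space. In the \emph{closed case}, $M$ is a closed connected K\"ahler manifold with a holomorphic prequantum line bundle $L$, $\hbar=1/k$, and $\Hilb_\hbar=H^0(M,L^k)$. We write $\xi_x$ for the normalized coherent state at $x\in M$ and $T(f)$ for the Toeplitz operator of $f$. The \emph{Husimi measure} of a unit vector $v$ is $Y\mapsto\langle T(1_Y)v,v\rangle$. Pure states are compared by
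$$\op{dist}(v,v')=\min_\vartheta\|v-e^{i\vartheta}v'\|.$$

An \emph{evolution} is a path of unitaries $U_t$, $t\in[0,1]$, piecewise $C^1$ in the operator norm, with $U_0=1$. Its Hamiltonian $H_t$ is defined by $i\hbar\dot U_t=H_tU_t$, and its \emph{energy} is
$$\ell_q=\int_0^1\|H_t\|_{op}\,dt.$$
By Mandelstam and Tamm \cite{MT}, moving a vector to an orthogonal one costs $\ell_q\ge\pi\hbar/2$. No bound of larger order holds in general: by taking a logarithm, one reaches every unitary with $\ell_q\le\pi\hbar$.

For a classical Hamiltonian $f_t$ put $\ell_{cl}(f)=\int_0^1\sup|f_t|\,dt$. In the flat case we admit all smooth bounded Hamiltonians with complete flow. \emph{Hofer's norm} $\|\phi\|$ is the infimum of $\ell_{cl}$ over the Hamiltonians with time one map $\phi$. The \emph{displacement energy} $e(X)$ is the infimum of $\|\phi\|$ subject to $\phi(X)\cap X=\emptyset$. It is positive when $X$ has interior points \cite{Ho,LM}.

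Given a linear symplectic map $A:T_xM\to T_yM$, let $\Gamma(y,A)$ be the \emph{Gaussian state} centered at $y$ and squeezed by $A$. In the flat case it is the image of $\xi_x$ under the metaplectic operator of the affine map $x+z\mapsto y+Az$. In the closed case it is transplanted from the flat model by a chart (Section \ref{s-charts}).

A unitary $U$ is called \emph{$\eta$-Gaussian} if, for every $x\in M$, the state $U\xi_x$ lies within distance $\eta$ of some $\Gamma(y,A)$. It is \emph{$(\eta,\Lambda)$-Gaussian} if one can always take $\|A\|\le\Lambda$. An evolution has one of these properties if each $U_t$ does. Nothing is required of the way in which $y$ and $A$ depend on $x$ and $t$.

\subsection{Gaussianity yields a Hamiltonian flow}

Here is our main result. It is proved in Section \ref{s-deq}.

\begin{thm}\label{t-main}
For every $n\ge1$ and $\epsilon>0$ there exists $\eta>0$ with the following properties.

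\emph{(i)} In the flat case, for every $\hbar>0$ and every $\eta$-Gaussian evolution $U_t$, there is a Hamiltonian $f_t$ with flow $\psi_t$ such that
\begin{equation}\label{e-shadow}
\op{dist}\bigl(U_t\xi_x,\ \Gamma(\psi_t(x),d_x\psi_t)\bigr)\le\epsilon\qquad\text{for all }x,t,
\end{equation}
and
\begin{equation}\label{e-length}
\ell_{cl}(f)\le(1+\epsilon)\,\ell_q+\epsilon\hbar.
\end{equation}

\emph{(ii)} In the closed case the same holds for every $\Lambda\ge1$ and every $(\eta,\Lambda)$-Gaussian evolution, provided $\hbar\le\hbar_0(M,\Lambda,\epsilon)$. Moreover, $\|d\psi_t\|\le2\Lambda$.
\end{thm}

The operators $H_t$ are not assumed to have a symbol of any regularity. The threshold $\eta$ is independent of $\hbar$, of the energy and of the amount of squeezing.

The opposite implication is well known. If $V_t$ is generated by the quantization of a fixed smooth Hamiltonian with flow $\phi_t$, then
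\begin{equation}\label{e-prop}
\op{dist}\bigl(V_t\xi_x,\ \Gamma(\phi_t(x),d_x\phi_t)\bigr)\to0\qquad\text{as }\hbar\to0.
\end{equation}
On $\R^{2n}$ this goes back to Hepp, Heller and Hagedorn \cite{Hep,Hel,Ha}. On a closed $M$ it holds uniformly in $x$ and $t\in[0,1]$, by the description of the kernel of $V_t$ as a Lagrangian state over the graph of $\phi_t$ \cite{CLF}; see also \cite{Pa}. Theorem \ref{t-main} is a converse to \eqref{e-prop}, with control of Hofer's length.

\begin{rem}\label{r-unc}
In the flat case the hypothesis can be checked on second moments. The covariance matrix $\Sigma$ of positions and momenta in any state obeys the uncertainty relation $\det\Sigma\ge(\hbar/2)^{2n}$. If every state $U_t\xi_x$ satisfies
$$\det\Sigma\le(1+\eta^2)(\hbar/2)^{2n},$$
then the evolution is $\eta$-Gaussian (Section \ref{s-unc}). So the theorem covers \emph{every evolution along which all coherent states keep nearly minimal uncertainty}.
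\end{rem}

\subsection{Symplectic rigidity of quantum evolutions}

Theorem \ref{t-main} turns theorems about Hamiltonian flows into theorems about unitary evolutions. We give three instances, proved in Section \ref{s-misc}. For the first two, fix $\epsilon<1/12$ and the corresponding $\eta$.

\begin{cor}\label{c-flat}
Let $X\subset\R^{2n}$ be compact and $Y\subset\R^{2n}$ be closed and convex. Let $\hbar>0$ be arbitrary. Suppose that an $\eta$-Gaussian evolution takes each $\xi_x$, $x\in X$, to a state whose Husimi measure gives $Y$ mass at least $2/3$.

\emph{(i)} If $X\cap Y=\emptyset$, then $\ell_q\ge(e(X)-\epsilon\hbar)/(1+\epsilon)$.

\emph{(ii)} If $X$ is a ball of radius $R$ and $Y=\{q_1^2+p_1^2\le r^2\}$, then $R\le r$.
\end{cor}

Part (ii) is a quantum form of Gromov's non-squeezing theorem \cite{Gr}. The analogy between that theorem and the uncertainty relation has been developed by de Gosson, mainly through symplectic capacities of covariance ellipsoids \cite{dGL}. Here the ball may be macroscopic and the dynamics nonlinear.

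Next, let $M$ be closed, let $u$ be a continuous probability density with respect to the symplectic volume $\mu$, and put $\theta=\int u(x)\,|\xi_x\rangle\langle\xi_x|\,d\mu(x)$. The fidelity of two states is $\Phi(\theta,\theta')=\|\sqrt\theta\sqrt{\theta'}\|_{tr}$.

\begin{cor}\label{c-disloc}
For all $\lambda>0$ and $\Lambda\ge1$ there exists $c>0$ such that the following holds for small $\hbar$. If an $(\eta,\Lambda)$-Gaussian evolution satisfies $\Phi(\theta,U_1\theta U_1^*)\le c$, then $\{u\ge\lambda\}$ is displaceable and
$$\ell_q\ge\bigl(e(\{u\ge\lambda\})-\epsilon\hbar\bigr)/(1+\epsilon).$$
\end{cor}

In \cite[Theorem 1.1]{CP} a bound of this form, with the finer error $\bigo(\hbar)$, is obtained for Toeplitz Hamiltonians whose symbols are bounded in $C^4$, and for fidelity $o(\hbar^n)$.

The third corollary recovers Hofer's norm itself. For a Hamiltonian diffeomorphism $\phi$ of a closed $M$, let $E_\hbar(\phi;\eta,\Lambda)$ be the infimum of $\ell_q$ over the $(\eta,\Lambda)$-Gaussian evolutions such that
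$$\op{dist}\bigl(U_1\xi_x,\Gamma(\phi(x),d_x\phi)\bigr)\le\eta\qquad\text{for all }x.$$

\begin{cor}\label{c-hofer}
We have
$$\|\phi\|=\lim_{\eta\to0}\ \lim_{\Lambda\to\infty}\ \liminf_{\hbar\to0}E_\hbar(\phi;\eta,\Lambda),$$
and the same equality holds with $\limsup$.
\end{cor}

In other words, \emph{Hofer's metric is the classical limit of the operator norm length metric on the nearly Gaussian unitaries}. In particular the leading constant in \eqref{e-length} is optimal. On $S^2$ Hofer's norm is unbounded \cite{Po98}. So nearly Gaussian paths can be forced to be arbitrarily long, although the whole unitary group has diameter $\pi\hbar$. For the unrestricted length metric in connection with quantization, see \cite{Ch}.

\subsection{Where rigidity ends}

It is enough to test Gaussianity at discrete times, as long as the energy spent between two tests stays below the quantum speed limit.

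\begin{thm}\label{t-strobe}
Fix $0<a<\pi/2$, and allow $\eta$ and $\hbar_0$ to depend on $a$. In Theorem \ref{t-main}, assume Gaussianity of $U_t$ only for $t$ in a set $\cT$ containing a subdivision $0=t_0<\dots<t_N=1$ with
$$\int_{t_j}^{t_{j+1}}\|H_t\|_{op}\,dt\le a\hbar\qquad\text{for all }j.$$
Then the conclusions persist, with \eqref{e-shadow} valid for $t\in\cT$.
\end{thm}

\begin{exam}
This fails for $a=\pi/2$. Let $J$ be the parity operator on $L^2(\R^n)$ and $H=\frac{\pi\hbar}{2}J$. Then $\ell_q=\pi\hbar/2$, and $U_1=-iJ$ takes the state $\xi_x$ to $\xi_{-x}$. For small $\epsilon$, a map $\psi_1$ satisfying \eqref{e-shadow} would displace arbitrarily large balls. This contradicts \eqref{e-length}. Thus \emph{the Mandelstam--Tamm constant is the exact threshold below which Hofer's bound takes over}.
\end{exam}

One might hope to replace Gaussianity by localization of the evolved coherent states at the wavelength scale $\sqrt\hbar$. Our last result, proved in Section \ref{s-flex}, rules this out.

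\begin{thm}\label{t-flex}
Let $M$ be closed, let $f\in C^\infty(M)$ have flow $\phi_t$, and put $V_t=e^{-itT(f)/\hbar}$. There is a constant $C$ such that for every $K\ge1$ and all sufficiently small $\hbar$ there is an evolution with $U_1=V_1$, $\ell_q\le C/K$, and
$$\|U_tT(g)U_t^*-T(g\circ\phi_t^{-1})\|_{op}\le CK\sqrt\hbar\,\|g\|_{C^3}$$
for all $t\in[0,1]$ and $g\in C^\infty(M)$.
\end{thm}

Along this evolution every coherent state follows its classical trajectory with spread $\bigo(K\sqrt\hbar)$, yet the energy is as small as we like.

\medskip
\noindent{\bf Organization of the paper:} Section \ref{s-prelim} sets up the flat model, the charts and generating functions. Section \ref{s-rigid} contains two rigidity lemmas for Gaussian states. Theorems \ref{t-main} and \ref{t-strobe} are proved in Section \ref{s-deq}, and Theorem \ref{t-flex} in Section \ref{s-flex}. The remaining proofs are in Section \ref{s-misc}. We obtain $\eta$ by compactness, so it is not explicit.

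\section{Quantization at the wavelength scale}\label{s-prelim}

By a \emph{prequantum map} we mean an $S^1$-equivariant local diffeomorphism of prequantum circle bundles which preserves the connection. It covers a local symplectomorphism. Rotation of the fibers is denoted by $e^{i\vartheta}$.

\subsection{The flat model}

We refer to \cite{Fo} for the standard facts in this subsection. Take $\hbar=1$. The Bargmann space $\cF$ consists of entire functions of $\zeta\in\C^n$. The functions $e_w(\zeta)=e^{w\cdot\zeta}$ span a dense subspace and satisfy $\langle e_w,e_{w'}\rangle=e^{w\cdot\bar w'}$. The coherent state at $z\in\R^{2n}$ is $\sigma_z=e^{-|w|^2/2}e_w$, where $w$ is a complex coordinate of $z$ with $|w|^2=|z|^2/2$.

The vectors $e^{i\vartheta}\sigma_z$ form the prequantum circle bundle $\HH=\R^{2n}\times S^1$. For $p=(z,\vartheta)\in\HH$ we write $\sigma_p=e^{i\vartheta}\sigma_z$ and $|p|=|z|$, and we identify $z$ with $(z,0)$.

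Let $\sM$ be the Lie group of unitaries generated by Hamiltonians of degree at most two. It is an extension of the affine symplectic group by the scalars $e^{i\vartheta}$. The \emph{Gaussian vectors} are the $S\sigma_0$, $S\in\sM$. They are the unit vectors of the form
\begin{equation}\label{e-gauss}
c\,\exp\bigl(\tfrac12\,\zeta\cdot Z\zeta+l\cdot\zeta\bigr),\qquad Z=Z^T,\quad\|Z\|<1.
\end{equation}
If $S$ covers $z\mapsto Az+m$, then
\begin{equation}\label{e-overlap}
|\langle S\sigma_0,\sigma_0\rangle|^2=(\det B)^{-1/2}e^{-\frac12m\cdot B^{-1}m},\qquad B=\tfrac12(1+AA^T).
\end{equation}
Since $\det B\ge\|A\|^2/4$, it follows that for every $c>0$
\begin{equation}\label{e-compact}
\{S\in\sM:\ |\langle S\sigma_0,\sigma_0\rangle|\ge c\}\quad\text{is compact.}
\end{equation}

Let $\sA$ be the group of prequantum maps of $\HH$ covering affine maps. Let $\sK\subset\sA$ consist of those which cover isometries. The formula $u\sigma_p=\sigma_{u(p)}$ identifies $\sK$ with a subgroup of $\sM$.

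To $S\in\sM$ we associate the unique $g_S\in\sA$ which covers the same affine map and satisfies
\begin{equation}\label{e-positive}
\langle S\sigma_p,\sigma_{g_S(p)}\rangle>0
\end{equation}
at $p=0$. (This normalization of phases is familiar from the Toeplitz quantization of maps \cite{Ze}.) If $h\in\sK$ is generated by an affine Hamiltonian, then $ShS^{-1}$ and $g_Shg_S^{-1}$ are generated by the same affine Hamiltonian, so they coincide in $\sK$. Hence \eqref{e-positive} holds for all $p$, and therefore
\begin{equation}\label{e-equiv}
g_{uSu'}=u\,g_S\,u'\qquad\text{for }u,u'\in\sK.
\end{equation}
The map $S\mapsto g_S$ is not a homomorphism. We use the following substitute.

\begin{lemma}\label{l-unif}
As $D\to1$ in $\sM$, we have $g_S^{-1}g_{SD}\to1$ in $\sA$, uniformly in $S\in\sM$.
\end{lemma}

\begin{proof}
By \eqref{e-equiv} we may assume that $S$ and $D$ cover linear maps. Then $g_S^{-1}g_{SD}$ covers the same map as $D$, and it rotates the fiber over $0$ by the argument of
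$$\frac{\langle D\sigma_0,S^{-1}\sigma_0\rangle}{\langle\sigma_0,S^{-1}\sigma_0\rangle}.$$
Write $D\sigma_0=c\,e^{\zeta\cdot Z\zeta/2}$ and $S^{-1}\sigma_0=c'e^{\zeta\cdot Z'\zeta/2}$. The quotient equals $c\det(1-Z\bar Z')^{-1/2}$. It tends to $1$ uniformly in $S$, since $c\to1$, $Z\to0$ and $\|Z'\|<1$.
\end{proof}

\subsection{Charts}\label{s-charts}

From here to the end of Section \ref{s-deq}, \emph{lengths on $M$ are measured in units of $\sqrt\hbar$}. Let $P$ be the prequantum circle bundle of $(M,\omega/\hbar)$. The normalized coherent vectors $\xi_p$ are indexed equivariantly by $p\in P$.

A \emph{frame} $b$ is a point of $P$ together with a unitary basis of the tangent space at the underlying point of $M$, its \emph{center}. In the closed case, fix a $C^\infty$-bounded family of Darboux charts, one tangent to each unitary basis. Rescaling and lifting them, we get for each $b$ a prequantum map
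$$c_b:\{p\in\HH:\ |p|<\rho/\sqrt\hbar\}\to P$$
taking the standard frame to $b$, where $\rho>0$ is fixed.

Define $I_b:\cF\to\Hilb_\hbar$ as follows. Regard $v\in\cF$ as an equivariant $L^2$ function on $\HH$, restrict it to the domain of $c_b$, transport it isometrically to $P$, and project orthogonally to $\Hilb_\hbar$. Thus $\|I_b\|\le1$.

The following properties hold as $\hbar\to0$. They are uniform in the frames, for $p$ in a compact subset of $\HH$ and for $v,v'$ in a compact subset of $\cF$.

\begin{itemize}
\item[(L1)] $I_b\sigma_p=\xi_{c_b(p)}+o(1)$, and $\langle I_bv,I_bv'\rangle=\langle v,v'\rangle+o(1)$.
\item[(L2)] If the centers of $b,b'$ stay at bounded distance, there is $u=u(b,b')\in\sK$ such that $c_b^{-1}c_{b'}=u+o(1)$ in $C^\infty_{loc}$ and $I_{b'}v=I_buv+o(1)$.
\item[(L3)] If $|\langle I_bv,I_{b'}v'\rangle|$ stays bounded away from zero, then the centers of $b,b'$ stay at bounded distance.
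\end{itemize}

Indeed, rescaled transition maps between the charts approach affine isometries, which is the first half of (L2). Next, the rescaled Bergman kernel, read in $c_b$, converges locally uniformly to the Bargmann kernel \cite[Theorem 3.1]{BSZ}. (The coordinates used there differ from $c_b$ by maps which tend to the identity after rescaling.) So the function representing $\xi_{c_b(p)}$ converges locally uniformly to the one representing $\sigma_p$. Both have norm one, so the convergence also holds in $L^2$. This proves (L1)--(L3) for coherent vectors $v,v'$. The general case follows by linearity, density and $\|I_b\|\le1$.

We now define $\Gamma(y,A)=I_{b'}S\sigma_0$, where $b'$ is a frame centered at $y$ and $S\in\sM$ covers the matrix of $A$ with respect to a unitary basis at $x$ and $b'$. By (L2), for bounded $\|A\|$ the choices affect this vector only by a phase and by $o(1)$.

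In the flat case we rescale to $\hbar=1$. Then $P=\HH$, the chart $c_b$ is an element of $\sK$, and $I_b$ is the corresponding unitary. Properties (L1) and (L2) hold exactly, with no compactness or distance assumption, so (L3) is never needed.

\subsection{Generating functions}

A map of $P$ or of $M$ is \emph{$\delta$-close to the identity} if it is so in the $C^1$ norm, over unit balls, in the charts $c_b$.

Write the connection form of $\HH$ as $d\vartheta+\frac12\omega(z,dz)$; the sign of $\omega$ plays no role below. Let $\chi(z,\vartheta)=(z',\vartheta+s(z))$ be a prequantum map close to the identity, with $s$ small. Regard
$$F=s+\tfrac12\omega(z,z')$$
as a function of the midpoint $m=(z+z')/2$. Preservation of the connection is equivalent to $dF=\omega(dm,z'-z)$. In this way prequantum maps $C^1$-close to the identity correspond locally and bijectively to $C^2$-small functions $F$. Multiplying $F$ by a cut-off function gives the following.

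\begin{lemma}\label{l-cut}
Let $O$ be an open subset of $\{|z|<5\}$ containing the $r$-neighborhood of a set $O'$. Let $\chi$ be a prequantum map over $O$ which is $\delta$-close to the identity, with $\delta\le\delta_0(n,r)$. Then there is a prequantum map of $\HH$ which is $C(n,r)\delta$-close to the identity and equals $\chi$ over $O'$. \qed
\end{lemma}

The next lemma is the elementary half of the local flatness of Hofer's metric \cite{BP}.

\begin{lemma}\label{l-step}
For every $\kappa>0$ there is $\delta=\delta(n,\kappa)>0$ such that the following holds, for small $\hbar$ in the closed case. Let $0\le\ell\le\pi/2$, and let $\chi:P\to P$ be a prequantum map. Suppose that over each unit ball $e^{-i\vartheta}\chi$ is $\delta$-close to the identity for some constant $\vartheta\in[-\ell,\ell]$. Then $\chi$ covers the endpoint of a Hamiltonian isotopy which stays $\kappa$-close to the identity and has $\ell_{cl}\le\hbar(\ell+\kappa)$.
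\end{lemma}

\begin{proof}
Identify a neighborhood of the diagonal in $\overline M\times M$ symplectically with a neighborhood of the zero section in $T^*M$. In the flat case use the midpoint coordinates. In the closed case use a fixed Weinstein chart whose fibers are tangent to $\{(v,-v)\}$ along the diagonal; after rescaling it converges to the midpoint chart.

The graph of the map $\bar\chi$ covered by $\chi$ becomes the graph of a $C^1$-small closed one-form $\beta$. Let $(x,\bar\chi(x))$ be its point over $m$. The segment from $0$ to $\beta(m)$ in the cotangent fiber determines a short path in $M$ from $x$ through $m$ to $\bar\chi(x)$. Over $x$, the map $\chi$ differs from parallel transport along this path by a rotation $e^{iF(m)}$. By hypothesis, the principal value of $F$ is smooth and $|F|\le\ell+\kappa$.

In the trivialization given by parallel transport along these segments, the connection form of the prequantum bundle of $\overline M\times M$ is the Liouville form, up to sign. Since $\chi$ preserves the connection, $dF=\pm\beta$.

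The graphs of $s\beta$, $s\in[0,1]$, define an isotopy from the identity to $\bar\chi$ which stays close to the identity. By the Hamilton--Jacobi equation, its Hamiltonian with respect to $\omega/\hbar$ is $\pm F$ composed with a diffeomorphism. With respect to $\omega$, the Hamiltonian is $\hbar$ times this.
\end{proof}

\section{Rigidity of Gaussian families}\label{s-rigid}

The first lemma says that Gaussian vectors which have nearly the same overlaps as the coherent states come from a single element of $\sM$. Exact statements of this kind are known; see, for instance, \cite{ZZ}. We need a stable version which is uniform in the squeezing.

\begin{lemma}\label{l-gram}
For all $\delta,R>0$ there exist $\delta'>0$ and $R'\ge R$ with the following property. Let $G_z$, $|z|\le R'$, be Gaussian vectors such that
$$|\langle G_z,G_{z'}\rangle-\langle\sigma_z,\sigma_{z'}\rangle|\le\delta'\qquad\text{for all }z,z'.$$
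Then there is $S\in\sM$ with $S\sigma_0=G_0$ and $\|G_z-S\sigma_z\|\le\delta$ for $|z|\le R$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $G^\nu_z$ with $\delta'_\nu\to0$ and $R'_\nu\to\infty$. Acting by $\sM$, we may assume $G_0^\nu=\sigma_0$. Then $\langle G_z^\nu,\sigma_0\rangle\to\langle\sigma_z,\sigma_0\rangle\neq0$. By \eqref{e-compact}, for bounded $z$ and large $\nu$ the $G_z^\nu$ lie in a fixed compact set of Gaussian vectors. Also
$$\|G^\nu_z-G^\nu_{z'}\|^2\le\|\sigma_z-\sigma_{z'}\|^2+2\delta'_\nu.$$
By the Arzel\`a--Ascoli argument, a subsequence converges locally uniformly to a family of Gaussian vectors $G_z$, $z\in\R^{2n}$, with exactly the overlaps of the $\sigma_z$. Hence $G_z=V\sigma_z$ for a linear isometry $V$ of $\cF$ with $Ve_0=e_0$.

By \eqref{e-gauss},
$$Ve_w=c(w)\exp\bigl(\tfrac12\,\zeta\cdot Z(w)\zeta+l(w)\cdot\zeta\bigr),\qquad\|Z(w)\|<1.$$
Here $c(w)=\langle Ve_w,Ve_0\rangle=1$. The map $w\mapsto Ve_w$ is holomorphic, so its Taylor coefficients in $\zeta$ are entire. Thus $l$ and $Z$ are entire. By Liouville's theorem, $Z\equiv Z(0)=0$.

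It follows that $Ve_w=e_{l(w)}$. Comparing overlaps and using continuity, we get $l(w)\cdot\overline{l(w')}=w\cdot\bar w'$. So $l$ is a unitary linear map and $V\in\sM$. For large $\nu$ the choice $S=V$ contradicts our assumption.
\end{proof}

The second lemma says that an element of $\sM$ which moves no coherent vector by a right angle is a scalar. This is where the constant $\pi/2$ enters.

\begin{lemma}\label{l-scalar}
Let $0<a<\pi/2$ and let $\mathcal V$ be a neighborhood of $1$ in $\sM$. There exist $\delta,R>0$ with the following property. If $0\le\ell\le a$, $D\in\sM$ and
$$\op{Re}\langle D\sigma_z,\sigma_z\rangle\ge\cos\ell-\delta\qquad\text{for }|z|\le R,$$
then $D\in e^{i\vartheta}\mathcal V$ for some $\vartheta\in[-\ell,\ell]$.
\end{lemma}

\begin{proof}
Otherwise take counterexamples $(D_\nu,\ell_\nu)$ with $\delta_\nu\to0$ and $R_\nu\to\infty$. By \eqref{e-compact} we may assume $D_\nu\to D$ and $\ell_\nu\to\ell$. Then $\op{Re}\langle D\sigma_z,\sigma_z\rangle\ge\cos\ell>0$ for all $z$.

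Conjugating $D$ by translations and applying \eqref{e-overlap}, we see that the affine map covered by $D$ moves all points a bounded distance. So it is a translation, by a vector $m$. In this case
$$\langle D\sigma_z,\sigma_z\rangle=e^{\pm i\omega(m,z)}\langle D\sigma_0,\sigma_0\rangle,$$
and positivity of the real part forces $m=0$. Thus $D=e^{i\vartheta}$ with $|\vartheta|\le\ell$. Choose $\vartheta_\nu\to\vartheta$ with $|\vartheta_\nu|\le\ell_\nu$. Then $e^{-i\vartheta_\nu}D_\nu\to1$, a contradiction.
\end{proof}

\section{From unitaries to Hamiltonian flows}\label{s-deq}

We prove Theorem \ref{t-strobe}. It contains Theorem \ref{t-main}: take $a=1$ and $\cT=[0,1]$.

The plan is to attach a prequantum map to each nearly Gaussian unitary separately, by gluing local affine models. We then compare the maps attached to two consecutive times. No differential equation is integrated, so errors in the position of the flow do not accumulate. All comparisons are made in the source, so the size of the squeezing does not affect $\eta$.

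We use auxiliary parameters $\delta$ and $R$. They are chosen first, with $\delta$ small and $R$ large in terms of $n,a,\epsilon$. Then $\eta$ is chosen small in terms of $n,\delta,R$. In the closed case $\hbar$ is chosen last, and $o(1)$ denotes terms which tend to zero with $\hbar$ when $M,\Lambda$ and the other parameters are fixed. In the flat case these terms vanish and we put $\Lambda=\infty$. The word \emph{close} means that the distance can be made smaller than any prescribed number by these choices, uniformly in all other data.

For prequantum maps $\Theta,\Theta'$ we write $\Theta'\approx\Theta$ over a set $O\subset M$ if $\Theta'=\Theta\circ\chi$ over $O$, with $\chi$ close to the identity.

\subsection{Local models}

A \emph{model} of a unitary $U$ at a frame $b$ is a pair $(b',S)$, where $b'$ is a frame, $S\in\sM$ covers a linear map of norm at most $\Lambda$, and
\begin{equation}\label{e-model}
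\|U\xi_{c_b(p)}-I_{b'}S\sigma_p\|\le\delta\qquad\text{for }|p|\le R.
\end{equation}
Its \emph{local map} is $\Theta=c_{b'}\,g_S\,c_b^{-1}$. For small $\hbar$ this is a prequantum embedding over the ball of radius $R$ about the center of $b$.

\begin{lemma}\label{l-model}
Every $(\eta,\Lambda)$-Gaussian unitary has a model at every frame.
\end{lemma}

\begin{proof}
Let $\delta',R'$ be given by Lemma \ref{l-gram} for $\delta/2$ and $R$. For each $|z|\le R'$ choose a frame $b_z$ and $S_z\in\sM$, covering a linear map of norm at most $\Lambda$, such that
$$\|U\xi_{c_b(z)}-I_{b_z}S_z\sigma_0\|\le\eta.$$
Put $b'=b_0$. By (L1) and unitarity, $U\xi_{c_b(z)}$ and $U\xi_{c_b(0)}$ have overlap at least $e^{-R'^2/4}-o(1)$ in modulus. We choose $\eta$ so that this exceeds $3\eta$. Then (L3) shows that the centers of $b_z$ and $b'$ stay at bounded distance.

By (L2), $I_{b_z}S_z\sigma_0=I_{b'}G_z+o(1)$ with Gaussian vectors $G_z$, where $G_0=S_0\sigma_0$. In the closed case the $G_z$ lie in a compact set independent of $\hbar$. By unitarity and (L1), their overlaps differ from those of the $\sigma_z$ by at most $2\eta+o(1)\le\delta'$.

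Lemma \ref{l-gram} now gives $S$ satisfying \eqref{e-model}. Since $S\sigma_0=S_0\sigma_0$, the element $S$ covers a linear map with the same norm as that of $S_0$.
\end{proof}

\begin{lemma}\label{l-compare}
Let $U,\tilde U$ be $(\eta,\Lambda)$-Gaussian, and suppose that for some $\ell\in[0,a]$
$$\op{Re}\langle\tilde Uv,Uv\rangle\ge\cos\ell\qquad\text{for all unit vectors }v.$$
Let $\Theta,\tilde\Theta$ be local maps of $U,\tilde U$ at frames whose centers $x,\tilde x$ are at distance at most $20$. Then $\tilde\Theta\approx e^{i\vartheta}\Theta$ over $B(x,30)$ for some $\vartheta\in[-\ell,\ell]$.
\end{lemma}

\begin{proof}
Let $(b',S)$ and $(\tilde b',\tilde S)$ be the models at the frames $b$ and $\tilde b$. Put $u=u(\tilde b,b)$. For $|p|\le R-21$ we have \eqref{e-model} and
$$\|\tilde U\xi_{c_b(p)}-I_{\tilde b'}\tilde Su\sigma_p\|\le\delta+o(1).$$
Taking $p=0$, we see that $I_{b'}S\sigma_0$ and $I_{\tilde b'}\tilde Su\sigma_0$ have overlap at least $\cos a-3\delta>0$ in modulus. By (L3) and (L2), the element $u'=u(b',\tilde b')$ is defined. Put $D=S^{-1}u'\tilde Su$. Then (L1) and (L2) give
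$$\op{Re}\langle D\sigma_p,\sigma_p\rangle\ge\cos\ell-3\delta\qquad\text{for }|p|\le R-21.$$
By Lemma \ref{l-scalar}, $D=e^{i\vartheta}D'$ with $|\vartheta|\le\ell$ and $D'$ close to $1$. Using (L2) and \eqref{e-equiv}, we get
$$c_b^{-1}\,\Theta^{-1}\tilde\Theta\,c_b=g_S^{-1}u'g_{\tilde S}u+o(1)=e^{i\vartheta}g_S^{-1}g_{SD'}+o(1)$$
in $C^1$ on bounded sets. Lemma \ref{l-unif} completes the proof.
\end{proof}

With $\tilde U=U$ and $\ell=0$, the lemma shows that neighboring local maps of one unitary nearly agree, \emph{including their phases}. This is what allows us to glue them exactly.

\subsection{Gluing}

\begin{prop}\label{p-glue}
For every $(\eta,\Lambda)$-Gaussian unitary $U$ there is a prequantum map $\Psi:P\to P$ with the following property. If $\Theta$ is a local map of $U$ at a frame centered at $x$, then $\Psi\approx\Theta$ over $B(x,3)$.
\end{prop}

\begin{proof}
Choose a maximal $1$-separated set $\{x_\alpha\}\subset M$, and a local map $\Theta_\alpha$ at each $x_\alpha$. Color the points with $m=m(n)$ colors so that points of the same color are more than $10$ apart. For $0\le c\le m$ put $r_c=3-c/m$, and let $O_c$ be the union of the balls $B(x_\alpha,r_c)$ of colors $1,\dots,c$. Thus $O_0=\emptyset$ and $O_m=M$.

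We construct by induction prequantum maps $\Psi^c$ over $O_c$ such that
\begin{equation}\label{e-ind}
\Psi^c\approx\Theta_\alpha\quad\text{over }O_c\cap B(x_\alpha,4),\qquad\text{for all }\alpha.
\end{equation}
Suppose $\Psi^{c-1}$ is given. Let $O'$ be the union of the balls $B(x_\beta,r_c)$ of colors less than $c$, and let $x_\alpha$ have color $c$. Over $O_{c-1}\cap B(x_\alpha,4)$ we have $\Psi^{c-1}=\Theta_\alpha\chi_\alpha$, with $\chi_\alpha$ close to the identity. This set contains the $1/m$-neighborhood of $O'\cap B(x_\alpha,3)$. Lemma \ref{l-cut}, applied in a chart at $x_\alpha$, gives a map $\tilde\chi_\alpha$ over $B(x_\alpha,3)$ which is close to the identity and equals $\chi_\alpha$ over $O'\cap B(x_\alpha,3)$.

Define $\Psi^c=\Psi^{c-1}$ over $O'$, and $\Psi^c=\Theta_\alpha\tilde\chi_\alpha$ over each of the disjoint balls $B(x_\alpha,r_c)$ of color $c$. These definitions agree on overlaps. Property \eqref{e-ind} follows from Lemma \ref{l-compare} with $\ell=0$.

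There are $m$ steps, and each multiplies the errors by a constant depending only on $n$. Put $\Psi=\Psi^m$. Every $x$ lies within distance $1$ of some $x_\alpha$, so one more application of Lemma \ref{l-compare} gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{t-strobe}}

Among the subdivisions allowed by the theorem, choose one with the least number $N$ of intervals. Put
$$\ell_j=\frac1\hbar\int_{t_j}^{t_{j+1}}\|H_t\|_{op}\,dt\le a.$$
Minimality gives $\ell_j+\ell_{j+1}>a$, and hence
\begin{equation}\label{e-N}
N\le1+\frac{2\ell_q}{a\hbar}.
\end{equation}
For a unit vector $v$, the curve $U_tv$, $t\in[t_j,t_{j+1}]$, has length at most $\ell_j$ on the unit sphere. This gives the elementary form of the quantum speed limit:
\begin{equation}\label{e-mt}
\op{Re}\langle U_tv,U_{t_j}v\rangle\ge\cos\ell_j\qquad\text{for }t\in[t_j,t_{j+1}].
\end{equation}

\medskip\noindent\emph{The flow.} Let $\Psi_j$ be the map attached to $U_{t_j}$ by Proposition \ref{p-glue}. We may take $\Psi_0=\op{id}$, because $(b,1)$ is a model of the identity at $b$. By \eqref{e-mt} and Lemma \ref{l-compare}, over each unit ball
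$$\Psi_{j+1}\approx e^{i\vartheta}\Psi_j\qquad\text{for some }|\vartheta|\le\ell_j.$$

Suppose inductively that $\Psi_j$ is a diffeomorphism, covering $\psi_{t_j}$. Then Lemma \ref{l-step} applies to $\Psi_j^{-1}\Psi_{j+1}$, with a constant $\kappa$ which we may take as small as we wish. It gives a Hamiltonian isotopy $\chi_{j,s}$, $s\in[0,1]$, close to the identity and of length at most $\hbar(\ell_j+\kappa)$, whose endpoint is covered by $\Psi_j^{-1}\Psi_{j+1}$. In particular $\Psi_{j+1}$ is a diffeomorphism.

On $[t_j,t_{j+1}]$ put $\psi_t=\psi_{t_j}\circ\chi_{j,s(t)}$, where $s(t)$ goes smoothly and monotonically from $0$ to $1$ and is constant near the endpoints. This defines a Hamiltonian flow on $[0,1]$. By \eqref{e-N}, its Hamiltonian $f$ satisfies
$$\ell_{cl}(f)\le\hbar\sum_j(\ell_j+\kappa)\le\Bigl(1+\frac{2\kappa}{a}\Bigr)\ell_q+\kappa\hbar.$$
For $\kappa\le a\epsilon/2$ this is \eqref{e-length}.

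\medskip\noindent\emph{Shadowing.} Let $t\in\cT\cap[t_j,t_{j+1}]$ and $x\in M$. Take a model $(b',S)$ of $U_t$ at a frame $b$ centered at $x$. By \eqref{e-mt}, Lemma \ref{l-compare} and Proposition \ref{p-glue}, near $x$ we have
\begin{equation}\label{e-local}
\psi_t=\bar\Theta\circ\chi,
\end{equation}
where $\bar\Theta$ is covered by the local map of the model and $\chi$ is a symplectic map close to the identity.

Choose $D\in\sM$ close to $1$ which covers the first order Taylor polynomial of $\chi$ at $0$ in the chart $c_b$. In the charts $c_b$ and $c_{b'}$, the first order Taylor polynomial of $\psi_t$ is then covered by $SD$. By (L2), up to a phase,
$$\Gamma(\psi_t(x),d_x\psi_t)=I_{b'}SD\sigma_0+o(1).$$
By \eqref{e-model}, the distance from this state to $U_t\xi_x$ is at most $\delta+\|D\sigma_0-\sigma_0\|+o(1)$. This proves \eqref{e-shadow}. Finally, \eqref{e-local} gives $\|d\psi_t\|\le2\Lambda$; for $t\notin\cT$, use a model of $U_{t_j}$ instead. \qed

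\section{Proof of Theorem \ref{t-flex}}\label{s-flex}

We return to unscaled lengths. The idea is to split the Hamiltonian into pieces supported in cells about $K$ wavelengths across, and to reduce the eigenphases modulo $2\pi$ in each cell. It is a quantum relative of the cut-off construction in \cite[Section 5]{CP}. Transport by local drives of this kind is also familiar from anomalous Floquet systems \cite{RLBL}.

Below, $C$ denotes constants depending only on $M$ and $f$. Let $\Pi$ be the orthogonal projector from $L^2(M,L^k)$ onto $\Hilb_\hbar$. We extend Hermitian operators on $\Hilb_\hbar$ by zero. We use three estimates recorded in \cite{CP}, in (P3), Section 2.4 and (CS3) respectively:
\begin{gather}
\|T(gh)-T(g)T(h)\|\le C\hbar\sum_{j=0}^2\|g\|_{C^j}\|h\|_{C^{2-j}},\label{e-P3}\\
\|V_tT(g)V_t^*-T(g\circ\phi_t^{-1})\|\le C\hbar\|g\|_{C^3},\qquad t\in[0,1],\label{e-eg}\\
|\Pi(x,y)|\le C\hbar^{-n}e^{-d(x,y)^2/(C\hbar)}+\bigo(\hbar^\infty).\label{e-ker}
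\end{gather}
By \eqref{e-ker} and Schur's test, multiplication by $g$ satisfies $\|[g,\Pi]\|\le C\sqrt\hbar\,\|g\|_{C^1}$.

Call an operator $W$ on $\Hilb_\hbar$ \emph{local} if $\|[T(g),W]\|\le CK\sqrt\hbar\,\|g\|_{C^1}$ for all $g$. Products of boundedly many local unitaries are local. So is $e^{-isB}$ for $|s|\le1$, if $B$ is local and Hermitian.

Put $N=\lceil1/(K\hbar)\rceil$, $\tau=1/N$ and $\nu=\tau/\hbar\le K$. Then $V_\tau=e^{-i\nu T(f)}$ is local. We shall join $1$ to $V_\tau$ by a path of local unitaries of energy at most $C\hbar$.

\medskip\noindent\emph{Splitting.} Let $r=C_1K\sqrt\hbar$, with a large constant $C_1$ to be fixed. Coloring a net, we obtain a partition of unity $\rho_1,\dots,\rho_m$, $m=m(n)$, with $\|\rho_c\|_{C^j}\le Cr^{-j}$ for $j\le2$. Each $\rho_c$ is supported in a union of balls of radius $2r$ whose centers are more than $10r$ apart. Put $A_c=T(\rho_cf)$. By \eqref{e-P3}, $\|[A_c,A_{c'}]\|\le C(C_1K)^{-2}$. The Trotter estimate gives
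\begin{equation}\label{e-trotter}
\Bigl\|V_\tau-\prod_ce^{-i\nu A_c}\Bigr\|\le C\,C_1^{-2}.
\end{equation}

\noindent\emph{Reduction modulo $2\pi$.} Let $\Pi'$ be obtained by restricting the kernel of $\Pi$ to $\{d(x,y)<r\}$. By Schur's test,
$$\|\Pi-\Pi'\|\le\gamma:=Ce^{-(C_1K)^2/C}+\bigo(\hbar^\infty).$$
The Hermitian operator $A_c'=\Pi'\rho_cf\,\Pi'$ satisfies $\|A'_c-A_c\|\le C\gamma$. It is a direct sum of operators supported on disjoint balls of radius $3r$.

Let $\op{red}(y)\in(-\pi,\pi]$ be the reduction of $y$ modulo $2\pi$, and put $B_c'=\op{red}(\nu A_c')$. This operator has the same block form and norm at most $\pi$. Hence $\|[g,B_c']\|\le Cr\|g\|_{C^1}$, and $B_c=\Pi B_c'\Pi$ is local.

Since $|\op{red}(y)|\le|y|$, we can write $B_c'=\nu A_c'E$ with $\|E\|\le1$. Therefore $\|(1-\Pi)B_c'\|\le C\nu\gamma$, and so $\|B_c-B_c'\|\le C\nu\gamma$. As $e^{-iB_c'}=e^{-i\nu A_c'}$, we get
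\begin{equation}\label{e-red}
\|e^{-iB_c}-e^{-i\nu A_c}\|\le CK\gamma.
\end{equation}

\noindent\emph{Correction.} The constants in \eqref{e-trotter} and \eqref{e-red} do not depend on $C_1$. Fix $C_1$ so large that, for every $K\ge1$ and small $\hbar$, the local unitary
$$Q=V_\tau\Bigl(\prod_ce^{-iB_c}\Bigr)^{-1}$$
satisfies $\|Q-1\|\le1/2$. The power series of the logarithm gives $Q=e^{-iB_0}$, with $B_0$ Hermitian, $\|B_0\|\le1$ and $\|[T(g),B_0]\|\le2\|[T(g),Q]\|$. Running $B_m,\dots,B_1,B_0$ in turn, we obtain a path $W_s$, $s\in[0,1]$, of local unitaries from $1$ to $V_\tau$. Its energy is at most $(m\pi+1)\hbar$.

\medskip
Finally, put $U_t=W_sV_{j\tau}$ for $t=(j+s)\tau$, where $0\le j<N$ and $s\in[0,1]$. Then $U_1=V_1$ and $\ell_q\le(m\pi+1)N\hbar\le C/K$. The required estimate for $U_tT(g)U_t^*$ follows from \eqref{e-eg}, the locality of $W_s$, and $|t-j\tau|\le K\hbar$. \qed

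\section{Remaining proofs}\label{s-misc}

\subsection{Nearly minimal uncertainty}\label{s-unc}

We justify Remark \ref{r-unc}. By Williamson's theorem, after applying a metaplectic operator and a translation we may assume that the state $v$ is centered, with covariance $\frac\hbar2\op{diag}(s_1,s_1,\dots,s_n,s_n)$ and $s_j\ge1$. The hypothesis reads $\prod s_j^2\le1+\eta^2$. The expectation of the number operator is therefore
$$\tfrac12\sum(s_j-1)\le\tfrac12\Bigl(\prod s_j-1\Bigr)\le\eta^2/4.$$
Hence $|\langle v,\xi_0\rangle|^2\ge1-\eta^2/4$, and $\op{dist}(v,\xi_0)\le\eta$.

\subsection{Proof of Corollary \ref{c-flat}}

Let $x\in X$. By \eqref{e-shadow}, the Husimi measure of $\Gamma(\psi_1(x),d_x\psi_1)$ gives $Y$ mass at least $2/3-2\epsilon>1/2$. This measure is symmetric about $\psi_1(x)$. So $Y$ meets its reflection in that point, and $\psi_1(x)\in Y$ by convexity. Thus $\psi_1(X)\subset Y$. Part (i) now follows from \eqref{e-length}, and part (ii) from Gromov's theorem. \qed

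\subsection{Proof of Corollary \ref{c-disloc}}

By \eqref{e-length} it suffices to show that $\psi_1$ displaces $\{u\ge\lambda\}$. Suppose that $x_0$ and $y_0=\psi_1(x_0)$ both lie in this set. Choose $r=r(u,\lambda)>0$ so that $u\ge\lambda/2$ on the $2r$-neighborhood of $\{u\ge\lambda\}$.

Since $\psi_1$ is $2\Lambda$-Lipschitz, it maps $B(x_0,r/(2\Lambda))$ into $B(y_0,r)$. For $x$ in the first ball and small $\hbar$, \eqref{e-shadow} shows that the Husimi measure of $U_1\xi_x$ gives $B(y_0,2r)$ mass at least $1/2$. This measure has density $R_\hbar(y)|\langle U_1\xi_x,\xi_y\rangle|^2$, where $R_\hbar\sim(2\pi\hbar)^{-n}$ is the Bergman kernel on the diagonal. Thus, with $\theta'=U_1\theta U_1^*$,
$$\op{tr}(\theta\theta')=\iint u(x)u(y)\,|\langle U_1\xi_x,\xi_y\rangle|^2\,d\mu(x)\,d\mu(y)\ge c_1\hbar^n,$$
where $c_1=c_1(M,u,\lambda,\Lambda)>0$.

On the other hand, $\theta=T(u/R_\hbar)$, so $\|\theta\|_{op}\le c_2\hbar^n$. Since $\sqrt\theta\ge\theta/\|\theta\|_{op}^{1/2}$, and likewise for $\theta'$,
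$$\Phi(\theta,\theta')\ge\op{tr}\bigl(\sqrt\theta\sqrt{\theta'}\bigr)\ge\frac{\op{tr}(\theta\theta')}{\|\theta\|_{op}}\ge\frac{c_1}{c_2}.$$
Any $c<c_1/c_2$ gives a contradiction. \qed

\subsection{Proof of Corollary \ref{c-hofer}}

The quantity $E_\hbar$ is monotone in $\eta$ and $\Lambda$, so the outer limits exist. Let $f_t$ generate a flow $\phi_t$ with $\phi_1=\phi$. By \eqref{e-prop}, the evolution generated by $T(f_t)$ is admissible when $\Lambda\ge\sup\|d\phi_t\|$ and $\hbar$ is small. Its energy is at most $\ell_{cl}(f)$. This gives the upper bound.

For the lower bound, fix $\epsilon>0$ and use the conventions of Section \ref{s-deq}. Let $U_t$ be an admissible evolution and $\psi_t$ the flow constructed there. We claim that $\phi^{-1}\psi_1$ is close to the identity.

Let $(b',S)$ be a model of $U_1$ at a frame $b$ centered at $x$. By (L3), $\phi(x)$ stays at bounded distance from the center of $b'$. As $\phi$ is a fixed smooth map, in the charts $c_b,c_{b'}$ it differs from an affine symplectic map by $o(1)$, in $C^1$ on bounded sets. Let $\tilde S\in\sM$ cover this affine map. The condition on $U_1$, together with \eqref{e-model}, (L1) and (L2), shows that $|\langle S^{-1}\tilde S\sigma_z,\sigma_z\rangle|$ is close to $1$ for $|z|\le1$. By \eqref{e-overlap}, the affine map covered by $S^{-1}\tilde S$ moves the points of the unit ball only slightly, so it is close to the identity. Together with \eqref{e-local}, this proves the claim.

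In the Weinstein chart, $\phi^{-1}\psi_1$ is therefore given by a closed one-form $\beta$, with $\sup|\beta|=\bigo(\sqrt\hbar)$ in unscaled units. Since $\phi^{-1}\psi_1$ is Hamiltonian, $[\beta]$ lies in the flux group \cite[Chapter 10]{MS}. This group is contained in the lattice $H^1(M;2\pi\Z)$, because the periods of $\omega$ lie in $2\pi\Z$. Hence for small $\hbar$ we have $\beta=dF$ with $\sup|F|=\bigo(\sqrt\hbar)$. As in Lemma \ref{l-step}, $\|\phi^{-1}\psi_1\|=\bigo(\sqrt\hbar)$. By \eqref{e-length},
$$\|\phi\|\le(1+\epsilon)\,\ell_q+\bigo(\sqrt\hbar).$$
Since $\eta$ was chosen independently of $\Lambda$, and $\epsilon$ is arbitrary, the lower bound follows. \qed

\end{document}
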